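\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Triv}{\mathsf{Triv}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\N}{\mathbb N}
\newcommand{\Nstar}{\N^*}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathcal H}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Generators for the autohomeomorphism group of $\Nstar$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{automorphism, Stone--\v Cech remainder, involution, relative rank}
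\subjclass[2020]{03E35, 54D40, 06E05}

\begin{document}
\begin{abstract}
An autohomeomorphism of $\Nstar$ is trivial if it is induced by a
bijection between cofinite subsets of $\N$. Hart and van Mill asked how
many autohomeomorphisms must be added to the trivial ones to generate
the whole group, and whether this number can be finite and non-zero. We
show that it can be any non-zero cardinal, in a model of Martin's Axiom
with $\mathfrak c=\aleph_2$. In particular one involution can suffice,
and in that model exactly one group lies strictly between the trivial
autohomeomorphisms and the whole group.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Aut$ be the group of autohomeomorphisms of
$\Nstar=\beta\N\setminus\N$, and let $\Triv$ be the subgroup of the
{\em trivial\/} ones, those induced by bijections between cofinite
subsets of $\N$. Let $\rk$ be the least cardinality of a set $Z$ such
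that $\Triv\cup Z$ generates $\Aut$. In the comments to the first
problem of their list \cite{HvM}, Hart and van Mill ask what this number
is, and whether it can be non-zero and finite.

Shelah \cite{Sh} proved that $\rk=0$ is consistent, and it follows from
PFA \cite{SS1}. The known non-zero values come from counting, since
$\rk=|\Aut|$ whenever $|\Aut|>\mathfrak c$. Thus CH gives
$\rk=2^{\mathfrak c}$ \cite{Ru}. Veli\v ckovi\'c \cite{Ve2} added a
non-trivial involution to a model of PFA without adding reals. In his
model each autohomeomorphism is somewhere trivial \cite{SS2}, and the
sets on which it is trivial form a dense $P$-ideal \cite{St} which is
ccc over fin \cite{Dow}. Stepr\=ans \cite{St} also showed that $|\Aut|$
can be any regular cardinal between $\mathfrak c$ and $2^{\mathfrak c}$.
As far as we know, $0<\rk<\mathfrak c$ has not been established in any
model. We answer the question by determining all the
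autohomeomorphisms in a suitable model.

\begin{theorem}\label{main}
Assume $V=L$ and let $\kappa\geq1$ be a cardinal, finite or infinite.
There is a cardinal preserving forcing extension in which Martin's Axiom
holds, $\mathfrak c=\aleph_2$, and $\rk=\kappa$. In the model for
$\kappa=1$, the group $\Aut$ is generated by $\Triv$ and one involution,
and there is exactly one group strictly between $\Triv$ and $\Aut$. It
has index $2$.
\end{theorem}

We identify $\Phi\in\Aut$ with an automorphism of $\mathcal P(\N)/\fin$
and write $\Phi(a)$ for any $b\subset\N$ with $b^*=\Phi[a^*]$. Let
$\HH(\Phi)$ be the set of partial injections $h$ from $\N$ to $\N$ such
that $\Phi(a)=^*h[a]$ for all $a\subset\dom(h)$. Two members of
$\HH(\Phi)$ agree almost everywhere on their common domain, and
$\HH(\Phi^{-1})=\{h^{-1}:h\in\HH(\Phi)\}$. Let $\Sing(\Phi)$ be the set
of $y\in\Nstar$ which contain the domain of no member of $\HH(\Phi)$.
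Equivalently, the germ of $\Phi$ at $y$ is not the germ of a trivial
map. By compactness, $\Phi$ is trivial if and only if $\Sing(\Phi)$ is
empty. We will also use that a trivial map which fixes a point is the
identity on a neighborhood of that point \cite{Ka}.

\begin{definition}\label{basic}
A family $\{(x_\xi,F_\xi):\xi<\kappa\}$ of points of $\Nstar$ and
involutions of $\Nstar$ is {\em basic\/} if
\begin{enumerate}
\item $F_\xi(x_\xi)=x_\xi$ and $\Sing(F_\xi)=\{x_\xi\}$,
\item the points $x_\xi$ lie in distinct orbits of $\Triv$,
\item $\Triv\cup\{F_\xi:\xi<\kappa\}$ generates $\Aut$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{algebra}
If there is a basic family of size $\kappa$, then $\rk=\kappa$. Moreover
the groups $\Gamma$ with $\Triv\leq\Gamma\leq\Aut$ correspond
bijectively to the pairs $(J,E)$ where $J\subset\kappa$ and $E$ is a
subgroup of $\bigoplus_{J}\mathbb Z_2$. If $\kappa=1$ there are three
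such groups, and the middle one has index $2$.
\end{proposition}

\begin{proof}
Let $Y_\xi$ be the $\Triv$-orbit of $x_\xi$ and let
$Y=\bigcup_\xi Y_\xi$. For $y,y'\in Y_\xi$ there is exactly one trivial
germ from $y$ to $y'$. Hence the germ at $y$ of
$\sigma'F_\xi\sigma^{-1}$, where $\sigma,\sigma'\in\Triv$ send $x_\xi$
to $y,y'$, depends only on $y$ and $y'$. Call it {\em twisted}. A
twisted germ is not trivial. The composition of a twisted germ and a
trivial germ is twisted, and the composition of two twisted germs is
trivial. By (1) and (3), every $\Phi\in\Aut$ therefore preserves each
$Y_\xi$, the set $\Sing(\Phi)$ is a finite subset of $Y$, the germs of
$\Phi$ at its points are twisted, and
\begin{equation}\label{cocycle}
\Sing(\Psi\Phi)=\Sing(\Phi)\sd\Phi^{-1}[\Sing(\Psi)].
\end{equation}
So the parities of the numbers $|\Sing(\Phi)\cap Y_\xi|$ define a
homomorphism $\varepsilon$ from $\Aut$ onto
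$\bigoplus_\kappa\mathbb Z_2$ which vanishes on $\Triv$. If
$\Triv\cup Z$ generates $\Aut$, then $\varepsilon[Z]$ spans a vector
space of dimension $\kappa$. With (3) this gives $\rk=\kappa$.

Now suppose that $\Triv\leq\Gamma\leq\Aut$ and let
$\mathcal S=\{\Sing(\Phi):\Phi\in\Gamma\}$. By \eqref{cocycle},
$\mathcal S$ is $\Triv$-invariant, and $\Sing(\Phi)=\Sing(\Psi)$ implies
$\Psi\Phi^{-1}\in\Triv$. Thus $\mathcal S$ determines $\Gamma$. Every
orbit preserving bijection between finite subsets of $\Nstar$ extends to
a trivial map, as one sees by separating the points with disjoint sets.
Given $\Phi,\Psi\in\Gamma$, we can therefore choose $\tau\in\Triv$ so
that $\tau\Phi$ fixes $\Sing(\Psi)$ pointwise. Then
$\Sing(\Psi\tau\Phi)=\Sing(\Phi)\sd\Sing(\Psi)$, so $\mathcal S$ is
closed under $\sd$. In particular, taking $\Gamma=\Aut$, every finite
subset of $Y$ has the form $\Sing(\Phi)$.

Let $J$ be the set of $\xi$ such that some $s\in\mathcal S$ meets
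$Y_\xi$. Moving one point of $s$ and taking the symmetric difference
with $s$, we see that $\mathcal S$ contains one, hence every,
two-element subset of $Y_\xi$. With $E=\varepsilon[\Gamma]$ it follows
that
\[
\Gamma=\Bigl\{\Phi:\Sing(\Phi)\subset\bigcup_{\xi\in J}Y_\xi
\text{ and }\varepsilon(\Phi)\in E\Bigr\}.
\]
Conversely, for each pair $(J,E)$ this formula defines a group from
which $J$ and $E$ are recovered as above. For $\kappa=1$ the groups are
$\Triv$, $\ker\varepsilon$ and $\Aut$.
\end{proof}

\section{generic pairs}

By Proposition \ref{algebra}, Theorem \ref{main} is a consequence of the
next result. Let $\Lambda$ be the set of ordinals below $\omega_2$ of
cofinality $\omega_1$.

\begin{theorem}\label{model}
Assume GCH and $\diamondsuit(\Lambda)$, and let $\kappa\geq1$ be a
cardinal. There is a cardinal preserving extension in which Martin's
Axiom holds, $\mathfrak c=\aleph_2$, and there is a basic family of size
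$\kappa$.
\end{theorem}

We first prepare the ground model and then force with a product which
adds no reals and has one factor for each $\xi<\kappa$. Products are
used in this way in \cite{St} and, for tie-sets, in \cite{DS1}. Each of
our factors selects a pair of points from each of a sequence of finite
blocks, and the involution exchanges the two points. An involution of
this shape was found by Dow \cite[Theorem 6.1]{Dow} in the extension by
a larger poset. The same paper shows that a poset which selects a single
point from each block, used over a model of PFA, leaves all
autohomeomorphisms trivial. The reason for adding only the pairs is that
functions of a pair can be classified by the canonical Ramsey theorem.
Sections \ref{frames} and \ref{obstructions} reduce an arbitrary
autohomeomorphism to such functions, and Section \ref{canonical} carries
out the classification.

\begin{definition}
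A {\em block system\/} consists of non-empty finite sets $\Sigma_m$
$(m\in\omega)$ of unbounded size, and families $\mathcal C_m$ of
non-empty subsets of $\Sigma_m$ which contain $\Sigma_m$ and all
singletons. Its {\em conditions\/} are the $p\in\prod_m\mathcal C_m$
with $\sup_m|p(m)|=\infty$. We write $q\leq p$ if $q(m)\subset p(m)$ for
all $m$, and $q\leq^*p$ if this holds for almost all $m$. The condition
$\langle\Sigma_m:m\in\omega\rangle$ is denoted by $1$.
\end{definition}

The order $\leq^*$ is $\sigma$-closed: a lower bound for a descending
sequence $\langle p_n\rangle$ is obtained by following $p_n$ on the
$n$-th of a sequence of sufficiently long intervals.

\begin{definition}
Partition $\N$ into intervals $B_m$ with $|B_m|=m+2$. Let $\PP$ be the
set of conditions, ordered by $\leq^*$, of the block system
\[
\Sigma_m=[B_m]^2,\qquad
\mathcal C_m=\{[A]^2:A\subset B_m,\ |A|\geq2\}.
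\]
For a set $I$, let $\PP_I$ consist of the
$p=\langle p_\xi:\xi\in I\rangle\in\PP^I$ with $p_\xi=1$ for all but at
most $\aleph_1$ many $\xi$. It is ordered by $\leq^*$ in each
coordinate.
\end{definition}

For $p\in\PP$ write $p(m)=[A_p(m)]^2$. Let $X_p$ be the union of those
$A_p(m)$ which have more than two elements. Let $t_p$ be the permutation
of $\N$ which exchanges the points of $A_p(m)$ whenever $|A_p(m)|=2$ and
fixes all other points. Similarly, for $z\in\prod_m[B_m]^2$, let $t_z$
exchange the points of every $z(m)$. Say that $p$ {\em reads\/}
$a\subset\N$ if almost every $A_p(m)$ with more than two elements is
contained in $a$ or disjoint from $a$. The conditions which read $a$
form a dense open set, and
\begin{equation}\label{reads}
t_z[a]=^*t_p[a]\quad\text{if $p$ reads $a$ and $z(m)\in p(m)$ for almost
all $m$.}
\end{equation}
In particular, compatible conditions which read $a$ give almost the same
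value to $t_p[a]$.

Let $G$ be $\PP_I$-generic. It adds no reals, since $\PP_I$ is
$\sigma$-closed. Define $F_\xi(a)=t_{p_\xi}[a]$, where $p\in G$ and
$p_\xi$ reads $a$. Let $x_\xi$ be the filter generated by the cofinite
sets and the sets $X_{p_\xi}$ for $p\in G$.

\begin{proposition}\label{generic}
Each $F_\xi$ is an involution of $\Nstar$, each $x_\xi$ is an
ultrafilter, and conditions (1) and (2) of Definition \ref{basic} hold.
\end{proposition}

\begin{proof}
For (1) we work in one coordinate and omit $\xi$. Any finitely many sets
are read by a single member of the generic filter, so $F$ is a
homomorphism. If $p$ reads $a$ then it reads $t_p[a]$, so $F^2$ is the
identity. A condition which reads $a$ has an extension $q$ with $X_q$
contained in $a$ or disjoint from $a$, so $x$ is an ultrafilter.

For $p$ in the generic filter we have $F(X_p)=^*X_p$ and
$t_p\restriction(\N\setminus X_p)\in\HH(F)$. Hence $F(x)=x$ and
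$\Sing(F)\subset\{x\}$. If $F$ were trivial at $x$, it would be the
identity on $X_p^*$ for some such $p$. By density there is $q\leq^*p$ in
the filter such that $|A_q(m)|=2<|A_p(m)|$ for infinitely many $m$. Then
$F$ sends the set of minima of these pairs to the set of their maxima, a
contradiction.

For (2), let $\xi\neq\eta$ and let $f$ be a bijection between cofinite
sets. Given $p$, keep larger and larger blocks alternately in the
coordinates $\xi$ and $\eta$, each far beyond the previous ones, and
shrink the remaining blocks of these coordinates to pairs. This gives
$q\leq^*p$ with $f[X_{q_\xi}]\cap X_{q_\eta}=\emptyset$.
\end{proof}

\section{frames and branches}\label{frames}

The generic filter does not provide a single sequence of pairs passing
through all its conditions. In this section we study a proper poset
which adds one. It plays the role of the auxiliary poset of Shelah and
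Stepr\=ans \cite{SS2}. Names for that poset are also read one block at a
time in \cite{DS2,Dow}; compare Lemma \ref{local}.

\begin{definition}
Let $I\neq\emptyset$ and attach a block system to each $\xi\in I$. A
{\em frame\/} on $I$ is a non-empty set $\FF$ of sequences
$p=\langle p_\xi:\xi\in I\rangle$ of conditions which is closed under
changing countably many coordinates, and in which every countable
descending sequence has a lower bound. The order is $\leq^*$ in each
coordinate. It is a {\em $\PP$-frame\/} if all the block systems are
that of $\PP$.

The poset $\QQ(\FF)$ consists of the pairs $(p,S)$ with $p\in\FF$ and
$S\subset I$ countable. We set $(q,T)\leq(p,S)$ if $q\leq^*p$,
$T\supset S$, and $q_\xi\leq p_\xi$ for all $\xi\in S$.
\end{definition}

A pair $e=(\xi,m)$ is called a {\em block}, and $p(e)$ means $p_\xi(m)$.
Let $[p,S]$ be the compact metrizable space
$\prod_{e\in S\times\omega}p(e)$. A {\em branch\/} of a filter
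$G\subset\FF$ is a function $g$ which picks a point of the appropriate
$\Sigma_m$ for each block, in such a way that for all $p\in G$ and
$\xi\in I$ we have $g(\xi,m)\in p(\xi,m)$ for almost all $m$. A generic
filter on a $\PP$-frame defines involutions $F_\xi$ as before.

A $\QQ(\FF)$-generic filter yields a filter $G\subset\FF$, generated by
its first coordinates, and a branch $g$ of $G$. The condition $(p,S)$
forces that $g\restriction(S\times\omega)\in[p,S]$. We will omit such
restrictions from the notation. Two observations are used throughout.
\begin{enumerate}
\item[(P1)] If $q\leq^*p$, then $(q,S)\leq(p,S)$ after a finite change
in each coordinate from $S$. Hence $G$ is $\FF$-generic, and if $(p,S)$
forces that a statement holds in $V[G]$, then $p$ forces it in $\FF$.
\item[(P2)] If $(q,T)\leq(p,S)$ forces $g$ into a closed set
$C\subset[p,S]$ coded in $V$, then $[q,S]\subset C$. Indeed each finite
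part of a point of $[q,S]$ is forced to be part of $g$ by some extension.
\end{enumerate}

Call a family of partial functions on $\N$ {\em large\/} if, for every
partition of $\N$ into finite intervals, the domain of some member
contains infinitely many of the intervals. Given infinitely many
pairwise disjoint finite sets, the domain of some member of a large
family contains infinitely many of them. If a countable union of
families is large, then one of them is large. This is because, for
countably many partitions $\Pi_j$, there is a partition $\Pi$ such that
for each $j$ almost every interval of $\Pi$ contains an interval of
$\Pi_j$.

\begin{lemma}\label{proper}
The poset $\QQ(\FF)$ is proper. If $\dot f$ is a name for a member of
$\N^\N$, then there is a dense set of $(q,S)$ for which there is a
continuous $\varphi:[q,S]\to\N^\N$ with
$(q,S)\Vdash\dot f=\varphi(g)$. In particular $\QQ(\FF)$ is
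$\omega^\omega$-bounding, and large families of $V[G]$ remain large.
\end{lemma}

\begin{proof}
Let $M$ be a countable elementary submodel containing $\FF$, $\dot f$
and a given condition $(p_0,S_0)$. Put $S=M\cap I$, list $S$ as
$\{\xi_k:k\in\omega\}$ with infinite repetitions, and let
$\{\mathcal D_k:k\in\omega\}$ list the dense open sets in $M$. We
construct a descending sequence $(p_k,S_k)\in M$ and increasing finite
sets $D_k$ of blocks.

At step $k$, add $\xi_k$ to $S_k$. Form $D_k$ by adding to the previous
set all $(\xi_j,m)$ with $j,m\leq k$ and one block $(\xi_k,m)$ with
$|p_k(\xi_k,m)|\geq k$. For each $s\in\prod_{e\in D_k}p_k(e)$ in turn,
shrink the current condition to $s$ on $D_k$, extend it within $M$ to a
member of $\mathcal D_k$, and restore the values on $D_k$. The result
$(p_{k+1},S_{k+1})$ agrees with $p_k$ on $D_k$, and shrinking it to any
such $s$ gives a member of $\mathcal D_k\cap M$.

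Take a lower bound in $\FF$ of the $p_k$, and change it on $S$ so that
its value at each $e\in S\times\omega$ is the eventual value of
$p_k(e)$. We obtain a condition $(q,S)$ below every $(p_k,S_k)$. Each
$\mathcal D_k\cap M$ has a finite subset which is predense below
$(q,S)$. Moreover, below $(q,S)$ each value of $\dot f$ is determined by
$g\restriction D_k$ for some $k$. This proves properness and defines
$\varphi$. The range of $\varphi$ is compact, so the poset is
$\omega^\omega$-bounding. Hence for each new interval partition there is
an old one almost all of whose intervals contain an interval of the new
one, and the last assertion follows.
\end{proof}

\begin{definition}
Let $(p,S)\in\QQ(\FF)$ with $S\neq\emptyset$. A {\em schedule\/} is a
sequence of infinite sets $E_k\subset S\times\omega$ such that
$|p(e)|\geq k+2$ for $e\in E_k$, and such that for each $\xi\in S$
infinitely many $E_k$ are contained in $\{\xi\}\times\omega$. A
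{\em cube\/} along the schedule is a condition $(q,S)\leq(p,S)$ obtained
by choosing distinct blocks $e_k\in E_k$, called its {\em free\/}
blocks, and shrinking $p(e)$ to a singleton for every other
$e\in S\times\omega$.

For a continuous $\varphi:[p,S]\to\N^\N$ and a finite
$D\subset S\times\omega$, let $Z_D(\varphi)$ be the set of $z\in[p,S]$
such that $\varphi(z')=^*\varphi(z)$ for all $z'\in[p,S]$ which agree
with $z$ off $D$.
\end{definition}

\begin{lemma}\label{local}
Fix a schedule for $(p,S)$.
\begin{enumerate}
\item Every comeager subset of $[p,S]$ contains $[q,S]$ for some cube
$(q,S)$.
\item If every $Z_D(\varphi)$ is non-meager, then there are a cube
$(q,S)$ with free blocks $e_k$ and a partition of $\N$ into finite
intervals $L_k$ such that, for $z\in[q,S]$, the function
$\varphi(z)\restriction L_k$ depends only on $z(e_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts, before step $k$ finitely many blocks have been treated:
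$e_0,\dots,e_{k-1}$ have been declared free, and the others have been
given fixed values. We choose an untreated $e_k\in E_k$ and then fix
finitely many more blocks, making sure that every block is eventually
treated.

For (1), go through the finitely many possible values at
$e_0,\dots,e_k$, and fix enough further blocks to put all the resulting
basic open sets inside the $k$-th of the given dense open sets.

For (2) we also choose $0=n_0<n_1<\cdots$. Let $D$ be the set of treated
blocks, including $e_k$. Let $C_n$ be the set of $z$ such that
$\varphi(z')$ and $\varphi(z)$ agree on $[n,\infty)$ whenever $z'$
agrees with $z$ off $D$. These sets are closed and increasing,
membership in them does not depend on $z\restriction D$, and their union
is $Z_D(\varphi)$. So one of them has interior. We can therefore choose
$n_{k+1}>n_k$ and fix finitely many blocks outside $D$ so that every $z$
with the fixed values is in $C_{n_{k+1}}$. By uniform continuity, we can
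fix finitely many more so that $\varphi(z)\restriction n_{k+1}$ depends
only on the treated blocks.

On the resulting cube, $\varphi(z)\restriction n_{k+1}$ depends only on
$z(e_0),\dots,z(e_k)$. A change at $e_0,\dots,e_{k-1}$ has no effect on
$[n_k,\infty)$. So $L_k=[n_k,n_{k+1})$ is as required.
\end{proof}

The next lemma, combined with part (1), is how we will verify the
hypothesis of part (2). A function {\em almost extends\/} $h$ if it
agrees with $h$ at almost all points of $\dom(h)$.

\begin{lemma}\label{invariant}
Let $\varphi:[p,S]\to\N^\N$ be continuous, let $D\subset S\times\omega$
be finite, and let $(q,S)\leq(p,S)$. Let $q^D$ be $q$ with its values on
$D$ reset to those of $p$. Suppose that $\dot\HH$ is an $\FF$-name which
$q$ forces to be a large family, and that $(q^D,S)$ forces $\varphi(g)$
to almost extend every member of $\dot\HH$. Then $[q,S]$ meets
$Z_D(\varphi)$.
\end{lemma}

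\begin{proof}
Membership in $Z_D(\varphi)$ does not depend on the values on $D$, so we
may assume that $q=q^D$. For $s\in\prod_{e\in D}p(e)$, a superscript $s$
indicates that the values on $D$ have been overwritten by $s$.

We claim that $(q,S)$ forces $\varphi(g^s)$ to almost extend every
member of $\dot\HH$. Suppose that $(r,T)\leq(q,S)$ and that $r$ forces
$h\in\dot\HH$; here $h\in V$, as $\FF$ adds no reals. The condition
$r^s$ is equivalent to $r$ in $\FF$, and $(r^s,T)\leq(q,S)$. So some
$(r',T')\leq(r^s,T)$ forces, for some $n$, that $\varphi(g)$ agrees with
$h$ above $n$. By (P2) the same is true of $\varphi(z)$ for all
$z\in[r',S]$. Restoring in $r'$ the values of $r$ on $D$, we obtain an
extension of $(r,T)$ which forces that $\varphi(g^s)$ agrees with $h$
above $n$. This proves the claim.

Since the family remains large, the finitely many functions
$\varphi(g^s)$ are forced to be almost equal. Let $(r,T)\leq(q,S)$
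decide a bound for their differences. By (P2), $[r,S]$ is contained in
$Z_D(\varphi)$.
\end{proof}

\section{obstructions}\label{obstructions}

In this section and the next, $V$ satisfies CH, $\FF$ is a $\PP$-frame
of size $\aleph_1$ on a set $I$ of size at most $\aleph_1$, and
$p_0\in\FF$ forces that $\dot\Phi$ is an automorphism of
$\mathcal P(\N)/\fin$. We show that either $\dot\Phi$ can be prevented
from extending to a larger model, or it is induced by a function on $\N$
once a branch is added. The method of adding a set and freezing the gap
which its image would have to fill is that of \cite{SS1,SS2}.

A set $d$ {\em separates\/} a pair $(u,v)$ of disjoint subsets of $\N$
if $u\subset^*d$ and $v\cap d=^*\emptyset$. A family of such pairs is
{\em countably separated\/} if there are countably many sets such that
each pair is separated by one of them. An uncountable family is
{\em Luzin\/} if $(u\cap v')\cup(u'\cap v)\neq\emptyset$ for all
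distinct members $(u,v)$ and $(u',v')$. No set $d$ separates all members
of a Luzin family. Otherwise two members would have the same bound $n$
for $(u\setminus d)\cup(v\cap d)$ and the same traces on $n$, and they
would violate the definition.

We need two known results. The first is the special case, for the open
graph in the definition of a Luzin family, of the theorem of Todorcevic
behind the consistency of OCA. Note that if a family spans no edge of
this graph, then the union of its first coordinates separates all its
members.

\begin{proposition}[{\cite[Theorem 4.4]{To}}]\label{freeze}
Assume CH. If a family of disjoint pairs is not countably separated,
then a ccc poset of size $\aleph_1$ adds a Luzin subfamily.
\end{proposition}

\begin{proposition}[\cite{Ve1}]\label{continuous}
An automorphism of $\mathcal P(\N)/\fin$ which is induced by a
continuous map from $\mathcal P(\N)$ to $\mathcal P(\N)$ is trivial.
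\end{proposition}

\begin{definition}
An {\em obstruction\/} to $(\FF,p_0,\dot\Phi)$, in an extension of $V$
with the same $\omega_1$, consists of a $V$-generic filter $G\subset\FF$
containing $p_0$, a branch of $G$, a set $c\subset\N$, and a Luzin
family $\mathcal L$ with the following property. Let $\Phi=\dot\Phi_G$.
For some $\Psi\in\{\Phi,\Phi^{-1}\}$, each member of $\mathcal L$ has
one of the forms
\begin{enumerate}
\item $(\Psi(a),\Psi(b))$, where $a,b\in V$, $a\subset^*c$ and
$b\cap c=^*\emptyset$,
\item $(h[c],h[\N\setminus c])$, where $h$ belongs to $\HH(\Psi)$ as
computed in $V[G]$.
\end{enumerate}
The triple is {\em unobstructed\/} if no proper poset of size $\aleph_1$
forces that there is an obstruction.
\end{definition}

Proper posets of size $\aleph_1$ preserve CH. So if the triple is
unobstructed, and such a poset adds $G$, a branch and $c$, then by
Proposition \ref{freeze} the pairs in (1) and (2) are countably
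separated in the extension.

\begin{lemma}\label{large}
If the triple is unobstructed, then $p_0$ forces that $\HH(\Phi)$ and
$\HH(\Phi^{-1})$ are large.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $\Phi$. Fix $p\leq^*p_0$ and a
partition of $\N$ into finite intervals $J_m$. By merging intervals we
may assume that $|J_m|\to\infty$. Write $J_w=\bigcup_{m\in w}J_m$. We
will find an infinite $v$ and an extension of $p$ which forces that
$\Phi$ is induced on $\mathcal P(J_v)$ by a continuous map. This
suffices, by Proposition \ref{continuous} applied after identifying
$J_v$ and $\Phi(J_v)$ with $\N$.

Add to $I$ a new index $*$, whose block system has
$\Sigma_m=\mathcal P(J_m)$ and in which $\mathcal C_m$ consists of
$\Sigma_m$ and the singletons. Let $\FF'$ be the product of $\FF$ with
the conditions of this system. It is a frame. Force with $\QQ(\FF')$
below $((p,1),\emptyset)$. Let $U$ be the generic filter in the new
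coordinate and let $c=\bigcup_m g(*,m)$. For $u\in U$ put
\[
a_u=\bigcup\{f:(\exists m)\ u(m)=\{f\}\},\qquad
b_u=\bigcup\{J_m:|u(m)|=1\}\setminus a_u.
\]
These sets are in $V$, and they increase mod finite as $u$ decreases.
Also $a_u\subset^*c$ and $b_u\cap c=^*\emptyset$. So the pairs
$(\Phi(a_u),\Phi(b_u))$ are countably separated. By properness each
countable subset of $U$ is covered by a countable set of $V$. Since $U$
is generic for a $\sigma$-closed poset, it is therefore countably
directed in the extension. It follows that a single set $d$ separates
all the pairs.

We identify sets with their characteristic functions. By Lemma
\ref{proper}, choose $(q,S)\leq((p,1),\emptyset)$ with $*\in S$ and a
continuous $\varphi$ on $[q,S]$ such that $(q,S)$ forces
$d=\varphi(g)$. Split $\{m:q(*,m)=\Sigma_m\}$ into infinite sets $w$ and
$w'$. By (P1) we may assume that the $\FF$-part of $q$ decides a value
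$b$ for $\Phi(J_w)$. Put $\psi(z)=\varphi(z)\cap b$. The choice of $d$
gives the following.
\begin{enumerate}
\item[$(\dagger)$] If $f\subset J_w$, $(r,T)\leq(q,S)$, and
$r(*,m)=\{f\cap J_m\}$ for almost all $m\in w$, then $(r,T)$ forces
$\psi(g)=^*\Phi(f)$.
\end{enumerate}

Each $Z_D(\psi)$ is non-meager. Otherwise Lemma \ref{local}(1), with a
schedule which avoids $\{*\}\times w$, gives a cube $(r,S)$ such that
$[r,S]$ misses $Z_D(\psi)$. But $(\dagger)$ applies to $(r^D,S)$ for
some $f$. This contradicts Lemma \ref{invariant}, applied to the family
whose only member is the characteristic function of $\Phi(f)$.

Now apply Lemma \ref{local}(2) to $\psi$, with a schedule which has
infinitely many terms inside $\{*\}\times w$ and infinitely many inside
$\{*\}\times w'$. Let $(r,S)$ be the cube, and let $v$ be the set of
$m\in w$ such that $(*,m)$ is free. Let $f_0\subset J_{w\setminus v}$ be
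the union of the fixed values at the other blocks of $\{*\}\times w$.
For $z\in[r,S]$ and $f\subset J_v$, obtain $z^f$ from $z$ by putting the
value $f\cap J_m$ at $(*,m)$ for each $m\in v$. Define
\[
\theta(f)=\psi(z^f)\sd\psi(z^\emptyset).
\]
This set misses $L_k$ unless $e_k\in\{*\}\times v$, and in that case its
trace on $L_k$ depends only on $f$. So $\theta$ is a continuous function
which does not depend on $z$.

We check that the $\FF$-part of $r$ forces $\Phi(f)=^*\theta(f)$ for
every $f\subset J_v$. Let $(r_0,S)\leq(r,S)$ have the same
$*$-coordinate as $r$, and suppose that its $\FF$-part decides
$\Phi(f_0\cup f)=^*b_1$ and $\Phi(f_0)=^*b_0$. By (P1) it is enough to
show that $\theta(f)=^*b_1\sd b_0$. Fix the blocks of $\{*\}\times v$
according to $f$. The result is a condition, because of the free blocks
in $\{*\}\times w'$. By $(\dagger)$ and (P2) it has an extension
$(r_1,T_1)$ with $\psi(z)=^*b_1$ for all $z\in[r_1,S]$. Change the
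values of $r_1$ on $\{*\}\times v$ to $\{\emptyset\}$. This is again a
condition below $(r_0,S)$, so it has an extension $(r_2,T_2)$ with
$\psi(z)=^*b_0$ for all $z\in[r_2,S]$. Any $z\in[r_2,S]$ satisfies
$z=z^\emptyset$ and $z^f\in[r_1,S]$. Hence $\theta(f)=^*b_1\sd b_0$.
\end{proof}

\begin{lemma}\label{global}
If the triple is unobstructed, then $(p_0,\emptyset)$ forces in
$\QQ(\FF)$ that there is a bijection $\pi$ between cofinite subsets of
$\N$ which almost extends every member of $\HH(\Phi)$ and satisfies
$\pi[a]=^*\Phi(a)$ for all $a\in\mathcal P(\N)\cap V$.
\end{lemma}

\begin{proof}
Work in the extension. By Lemmas \ref{large} and \ref{proper}, the
families $\HH(\Phi)$ and $\HH(\Phi^{-1})$ of $V[G]$ are large there. If
we add a Cohen set $c$, then the pairs
$(h^{-1}[c],h^{-1}[\N\setminus c])$ for $h\in\HH(\Phi)$ are countably
separated. Let $\dot d_n$ $(n\in\omega)$ be Cohen names for the
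separating sets. For each $h$ there are $n,l\in\omega$ and
$s\in2^{<\omega}$ such that, for all $i\in\dom(h)\setminus l$,
\[
h(i)\geq|s|\quad\text{and}\quad
s\Vdash(i\in\dot d_n\leftrightarrow h(i)\in\dot c).
\]
Suppose that $h$ and $h'$ have the same $n,l,s$ and that $i\geq l$ is in
both domains. Then $s$ forces
$h(i)\in\dot c\leftrightarrow h'(i)\in\dot c$, and so $h(i)=h'(i)$.
Therefore there are countably many functions from $\N$ to $\N$ such that
each $h\in\HH(\Phi)$ is almost extended by one of them. One of these
functions, say $\pi$, almost extends all members of a large family
$\HH'\subset\HH(\Phi)$.

If $\pi$ differed from some $h\in\HH(\Phi)$ on an infinite set, that set
would have infinite intersection with the domain of some $h'\in\HH'$.
This is impossible, because $h$ and $h'$ almost agree. So $\pi$ almost
extends every member of $\HH(\Phi)$. If $\pi$ were injective on no
cofinite set, it would be constant on each of infinitely many disjoint
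two-element sets. Infinitely many of these would lie in the domain of
one injection from $\HH(\Phi)$, a contradiction. The complement of the
range of $\pi$ is almost disjoint from the domain of each member of
$\HH(\Phi^{-1})$, so it is finite. Finally, for $a\in V$ the set
$\pi^{-1}[\Phi(a)]\sd a$ is almost disjoint from the domain of each
member of $\HH(\Phi)$, so it too is finite. A restriction of $\pi$ to a
cofinite set is as required.
\end{proof}

\section{canonical forms}\label{canonical}

We keep the assumptions of Section \ref{obstructions} and prove the
following theorem.

\begin{theorem}\label{classify}
If $(\FF,p_0,\dot\Phi)$ is unobstructed, then $p_0$ forces that $\Phi$
is in the group generated by $\Triv\cup\{F_\xi:\xi\in I\}$.
\end{theorem}

We use the finite form of the Erd\H os--Rado canonical theorem
\cite{ER}. It says that for every function $r$ on the pairs from a
sufficiently large set of integers there is a subset $A$, of prescribed
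size, such that on $[A]^2$ the function $r$ is constant, or an injective
function of $\min s$, or an injective function of $\max s$, or
injective. The step below which makes ranges disjoint is a case of what
is called diversification in \cite{Vo}. For an injection $\alpha$ and a
pair $s=\{i,j\}$ in its domain, $(\alpha s)$ denotes the transposition
of $\alpha(i)$ and $\alpha(j)$.

\begin{lemma}\label{finite}
For all $\delta,n\in\omega$ the following holds for every sufficiently
large finite $A_0\subset\N$. Let $\rho_s$ $(s\in[A_0]^2)$ be
permutations of a set $L\subset\N$, each moving at most $\delta$ points.
Then there is $A\in[A_0]^n$ with one of the following properties.
\begin{enumerate}
\item There are a permutation $\rho$ of $L$, an integer $d\leq\delta$,
and injections $\alpha_l:A\to L$ $(l<d)$ with disjoint ranges such that
$\rho_s=\rho\circ\prod_{l<d}(\alpha_ls)$ for all $s\in[A]^2$.
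\item There is $b\subset L$ such that
$\rho_s^{-1}[b]\neq\rho_t^{-1}[b]$ for all disjoint $s,t\in[A]^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $n\geq5$. We shrink $A_0$ a number of times which is
bounded in terms of $\delta$, and call the current set $A$. By Ramsey's
theorem we may assume that every $\rho_s$ moves the same number of
points $r_1(s)<\dots<r_u(s)$, and that
$\rho_s(r_i(s))=r_{\sigma(i)}(s)$ for one fixed-point free permutation
$\sigma$ of $\{1,\dots,u\}$. Apply the canonical theorem to each $r_i$
and discard the two endpoints of the resulting set. We then have
\[
r_i(s)=\alpha_i(s^i),
\]
where $s^i$ is, uniformly in $s$, one of $\emptyset$, $\{\min s\}$,
$\{\max s\}$ and $s$, and $\alpha_i$ is an injection on the subsets of
$A$ of the corresponding size.

Apply Ramsey's theorem for four-element sets, and discard the last four
points. We may then assume that the truth of $\alpha_i(y)=\alpha_j(y')$
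depends only on $i$, $j$ and the order pattern of $(y,y')$. It cannot
hold for a pattern with $y\neq y'$. Indeed, suppose that $y'$ has an
element outside $y$. As $|A|\geq5$, we can realize the pattern by
$(y,y')$ and $(y,y'')$, where $y''$ differs from $y'$ just in the
position of that element. This gives $\alpha_j(y')=\alpha_j(y'')$, a
contradiction. Thus $\alpha_i(y)=\alpha_j(y')$ implies $y=y'$, and any
two of the maps $\alpha_i$ are equal or have disjoint ranges.

Suppose that there is an $i$ with $s^i\neq\emptyset$ and
$\alpha_{\sigma(i)}\neq\alpha_i$. Let $b$ be the range of
$\alpha_{\sigma(i)}$ and let $s,t\in[A]^2$ be disjoint. The point
$r_i(s)$ is not in $b$, and $\rho_s$ sends it into $b$. It is fixed by
$\rho_t$, since $r_i(s)=r_j(t)$ would imply $s^i=t^j$. So (2) holds.

Otherwise $\alpha_{\sigma(i)}=\alpha_i$ whenever $s^i\neq\emptyset$.
Since $r_{\sigma(i)}(s)\neq r_i(s)$, the sets $s^i$ and $s^{\sigma(i)}$
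are then distinct and of equal size, so they are $\{\min s\}$ and
$\{\max s\}$ in some order. The same argument for $\sigma(i)$ gives
$r_{\sigma^2(i)}=r_i$, that is, $\sigma^2(i)=i$. Each such cycle of
$\sigma$ contributes to $\rho_s$ the transposition $(\alpha_is)$, and
the maps belonging to different cycles have disjoint ranges. The
remaining $r_i$ are constant and are permuted among themselves. They
contribute a permutation $\rho$ which does not depend on $s$. So (1)
holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classify}]
Fix $p\leq^*p_0$. We look for an extension of $p$ which forces the
conclusion, and we are free to compose $\Phi$ with trivial maps. Let
$\pi$ be given by Lemma \ref{global}. Choose $(q,S)\leq(p,\emptyset)$,
with $S\neq\emptyset$, which decides the domain and range of $\pi$.
After composing with a ground model bijection from the range to the
domain, we may assume that $\pi$ is a permutation of $\N$. Apply Lemma
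\ref{proper} to $\pi$ and $\pi^{-1}$. By (P2) we may assume that
$\pi=\pi_g$ for a continuous map $z\mapsto\pi_z$ on $[q,S]$ all of whose
values are permutations.

By Lemmas \ref{invariant} and \ref{local}(1), all the sets $Z_D$ for
this map are non-meager. So by Lemma \ref{local}(2) we may assume that
$(q,S)$ is a cube with free blocks $e_k$, and that
$\pi_z\restriction L_k$ depends only on $z(e_k)$. Fix $z_0\in[q,S]$. If
$z$ differs from $z_0$ only at $e_k$, then the permutations $\pi_z$ and
$\pi_{z_0}$ agree off $L_k$, and so $\pi_z[L_k]=\pi_{z_0}[L_k]$. After
composing with $\pi_{z_0}^{-1}$ we therefore have
\[
\pi_z\restriction L_k=\pi^k_{z(e_k)}\qquad(z\in[q,S]),
\]
where each $\pi^k_s$ is a permutation of $L_k$. Deciding $\Phi^{-1}(b)$
and a bound for its difference from $\pi^{-1}[b]$, and using (P2), we
get the following.
\begin{enumerate}
\item[$(\ddagger)$] For every $b\subset\N$ and $(r,S)\leq(q,S)$ there is
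$(r',S)\leq(r,S)$ such that, for almost all $k$, the set
$(\pi^k_s)^{-1}[b]$ is the same for all $s\in r'(e_k)$.
\end{enumerate}
Let $K_\xi=\{k:e_k\in\{\xi\}\times\omega\}$. Call $\xi\in S$
{\em active\/} if $s\mapsto\pi^k_s$ is non-constant for some
$k\in K_\xi$.

\medskip\noindent
{\em Step 1: only finitely many $\xi$ are active.}
Otherwise choose distinct $\xi_n$, together with $k_n\in K_{\xi_n}$,
$s_n,t_n\in q(e_{k_n})$ and $i_n\in L_{k_n}$, such that
$\pi^{k_n}_{s_n}(i_n)\neq\pi^{k_n}_{t_n}(i_n)$. Let
$a=\{i_n:n\in\omega\}$. Obtain $q'$ from $q$ by fixing each $e_{k_n}$ to
$s_n$, and obtain $q''$ by fixing it to $t_n$. By (P1),
\[
q'\Vdash_\FF\Phi(a)=^*\{\pi^{k_n}_{s_n}(i_n):n\in\omega\},\qquad
q''\Vdash_\FF\Phi(a)=^*\{\pi^{k_n}_{t_n}(i_n):n\in\omega\}.
\]
These two sets are infinite and disjoint. But $q'$ and $q''$ differ in
at most one block of each coordinate, so they are equivalent in $\FF$.
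This is a contradiction.

\medskip
Fix an active $\xi$. For $k\in K_\xi$ write $q(e_k)=[A_k]^2$, so that
$|A_k|\to\infty$. Call $A\subset A_k$ {\em $\delta$-small\/} if
$\pi^k_s$ and $\pi^k_t$ differ in at most $\delta$ places for all
$s,t\in[A]^2$. Given distinct $k_n\in K_\xi$ and sets
$A'_n\subset A_{k_n}$ of unbounded size, to {\em restrict $q$ to the
$A'_n$\/} means to put $[A'_n]^2$ at $e_{k_n}$ and to shrink all other
blocks of the coordinate $\xi$ to singletons. If $r$ is the result, then
every $(r',S)\leq(r,S)$ retains at least four points of $A'_n$ for
infinitely many $n$.

\medskip\noindent
{\em Step 2: for some $\delta$ there are arbitrarily large
$\delta$-small sets.}
Suppose not. For $n\geq4$ let $\delta_n=4\binom n4$. A set with at least
four elements is $\delta_n$-small if all its four-element subsets are.
So Ramsey's theorem gives distinct $k_n\in K_\xi$ and
$A'_n\in[A_{k_n}]^n$ such that no four-element subset of $A'_n$ is
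$\delta_n$-small.

For each four-element subset of $A'_n$ in turn, choose pairs $s,t$ in it
and a point $i\in L_{k_n}$ such that $\pi^{k_n}_s(i)$ and
$\pi^{k_n}_t(i)$ differ from each other and from all the values used
before. This is possible because the earlier values exclude fewer than
$\delta_n$ points $i$. Let $b$ consist of the chosen values
$\pi^{k_n}_s(i)$, for all $n$. It contains none of the chosen values
$\pi^{k_n}_t(i)$. Then $s\mapsto(\pi^{k_n}_s)^{-1}[b]$ is non-constant
on the pairs from each four-element subset of $A'_n$. The restriction of
$q$ to the $A'_n$ now contradicts $(\ddagger)$.

\medskip\noindent
{\em Step 3: the dependence on the coordinate $\xi$.}
Fix $\delta$ as in Step 2. For each $n\geq4$ take a $\delta$-small set
which is large enough for Lemma \ref{finite}, contained in some
$A_{k_n}$, with the $k_n\in K_\xi$ distinct. Choose a pair $s_n$ in it,
and apply the lemma to
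$\rho_s=(\pi^{k_n}_{s_n})^{-1}\circ\pi^{k_n}_s$ to get a set $A'_n$ of
size $n$. If alternative (2) held for infinitely many $n$, with
witnesses $b_n$, then the set $b=\bigcup_n\pi^{k_n}_{s_n}[b_n]$ and the
restriction of $q$ to these $A'_n$ would contradict $(\ddagger)$. So
there is a $d_\xi$ such that for infinitely many $n$ we have
\begin{equation}\label{form}
\pi^{k_n}_s=\tau_n\circ\prod_{l<d_\xi}(\alpha^n_ls)
\qquad(s\in[A'_n]^2),
\end{equation}
where $\tau_n$ is a permutation of $L_{k_n}$ and the
$\alpha^n_l:A'_n\to L_{k_n}$ are injections with disjoint ranges.

Keep every second such $n$, and replace $q$ by its restriction to these
$A'_n$. For $l<d_\xi$, the injection $\bigcup_n\alpha^n_l$ has
co-infinite domain and range, so it extends to a permutation
$\alpha_{\xi,l}$ of $\N$. For $z\in[q,S]$ let $z_\xi(m)=z(\xi,m)$. The
permutation $t_{z_\xi}t_{q_\xi}$ exchanges the two points of each
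$z(e_{k_n})$ and fixes everything else. Its conjugate by
$\alpha_{\xi,l}$ is therefore the product over $n$ of the transpositions
$(\alpha^n_l\,z(e_{k_n}))$.

\medskip
Carry out Steps 2 and 3 for each of the finitely many active $\xi$. By
\eqref{form} there is then one permutation $\tau$ of $\N$ such that, for
all $z\in[q,S]$,
\[
\pi_z=\tau\circ\prod_{\xi\text{ active}}\ \prod_{l<d_\xi}
\alpha_{\xi,l}\,t_{z_\xi}\,t_{q_\xi}\,\alpha_{\xi,l}^{-1}.
\]
The condition $(q,S)$ forces the same identity for $z=g$. On ground
model sets, $\pi_g$ induces $\Phi$ and, by \eqref{reads}, $t_{g_\xi}$
induces $F_\xi$. The other factors are ground model permutations. By
(P1), $q$ forces that $\Phi$ is the corresponding finite product of
trivial maps and involutions $F_\xi$.
\end{proof}

\section{the iteration}

It remains to find a ground model in which every name for an
automorphism reflects to an unobstructed one. We use
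$\diamondsuit(\Lambda)$ to anticipate the names, as in \cite{SS1}.

Assume GCH and $\diamondsuit(\Lambda)$. We form a countable support
iteration of length $\omega_2$ of proper posets of size $\aleph_1$, with
intermediate models $W_\alpha$ and final model $W$. The following facts
are standard (see \cite{Ab}). The iteration is proper and has the
$\aleph_2$-cc. Each $W_\alpha$ with $\alpha<\omega_2$ satisfies CH, and
$2^{\aleph_1}=\aleph_2$ in $W$. Each member of $H(\omega_2)^W$ belongs
to some such $W_\alpha$. For $\alpha\in\Lambda$, each countable sequence
of ordinals below $\alpha$ in $W_\alpha$ belongs to an earlier model.

Names for members of $H(\omega_2)^W$ can be coded by bounded subsets of
$\omega_2$. The diamond sequence therefore guesses, stationarily often,
an initial segment of a name for an enumeration of any given structure
on $H(\omega_2)^W$. We decode the guess at $\alpha\in\Lambda$, when
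possible, as a structure $\mathfrak N_\alpha\in W_\alpha$ of size
$\aleph_1$. The usual closure argument, with the facts just listed,
gives the following.
\begin{enumerate}
\item[(R)] If $\mathfrak A\in W$ is an expansion of
$(H(\omega_2)^W,\in)$ by finitely many relations, then for some
$\alpha\in\Lambda$ the structure $\mathfrak N_\alpha$ is a transitive
elementary substructure of $\mathfrak A$ which is closed under the
$\omega$-sequences of $W_\alpha$.
\end{enumerate}

At stages outside $\Lambda$ we force with ccc posets on $\omega_1$, with
the bookkeeping which gives Martin's Axiom and $\mathfrak c=\aleph_2$ in
$W$. Now let $\alpha\in\Lambda$ and work in $W_\alpha$. Suppose that the
first three additional relations of $\mathfrak N_\alpha$ are $\FF$,
$\{p_0\}$ and
\[
\{(p,a,b):p\leq^*p_0\text{ and }p\Vdash_\FF\dot\Psi(a)=^*b\},
\]
for a triple $(\FF,p_0,\dot\Psi)$ as in Section \ref{obstructions}. Here
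a condition is represented by its restriction to the coordinates at
which it is not $1$. If some proper poset of size $\aleph_1$ forces an
obstruction to the triple, we force with such a poset. If none does, we
force with $\QQ(\FF)$ below $(p_0,\emptyset)$. In either case
$W_{\alpha+1}$ contains a $W_\alpha$-generic filter on $\FF$ which
contains $p_0$ and has a branch. If $\mathfrak N_\alpha$ does not have
this form, we do nothing.

\begin{lemma}\label{bound}
In $W$, let $G\subset\PP_I$ be a directed set which has a branch $g$,
where $|G|,|I|\leq\aleph_1$. Then $G$ has a lower bound in $\PP_I$.
\end{lemma}

\begin{proof}
Fix $\xi\in I$. The sets
\[
\{(m,C):m\geq n,\ C\in\mathcal C_m,\ C\subset p(\xi,m),\ |C|\geq n\}
\qquad(p\in G,\ n\in\omega)
\]
are subsets of one countable set, and their finite intersections are
infinite. Since $\mathfrak p=\aleph_2$, they have an infinite
pseudo-intersection. We may assume that it contains at most one pair
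$(m,C)$ for each $m$. Put $p^*(\xi,m)=C$ for these pairs, and put
$p^*(\xi,m)=\{g(\xi,m)\}$ for all other $m$. Then $p^*_\xi\in\PP$ and
$p^*_\xi\leq^*p_\xi$ for all $p\in G$.
\end{proof}

\begin{lemma}\label{reflect}
In $W$, let $1\leq\lambda\leq\aleph_2$. Then $\PP_\lambda$ adds no
$\omega_1$-sequences of ordinals, and it forces that
$\Triv\cup\{F_\xi:\xi<\lambda\}$ generates $\Aut$.
\end{lemma}

\begin{proof}
Let $p_0\in\PP_\lambda$ force that $\dot\Phi$ is an automorphism, and
let $\mathcal D_\zeta$ $(\zeta<\omega_1)$ be dense open sets. Put
\[
R=\{(p,a,b):p\leq^*p_0\text{ and }p\Vdash\dot\Phi(a)=^*b\}.
\]
Apply (R) to the structure with the relations $\PP_\lambda$, $\{p_0\}$,
$R$ and $\{(\zeta,p):p\in\mathcal D_\zeta\}$. Let $N$ be the universe of
the resulting $\mathfrak N_\alpha$. It contains $\omega_1$ and has the
same reals as $W_\alpha$. By elementarity and closure,
$\FF=\PP_\lambda\cap N$ is, in $W_\alpha$, a $\PP$-frame on
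$\lambda\cap N$.

Neither $\PP_\lambda$ nor $\FF$ adds reals. So the assertion that $R$ is
the forcing relation below $p_0$ of a name for an automorphism is first
order, with quantifiers over reals and conditions. Hence $R\cap N$ is,
in $W_\alpha$, the forcing relation below $p_0$ of an $\FF$-name
$\dot\Psi$ for an automorphism. The following assertions about a
condition $q\leq^*p_0$ are first order in the same way:
\begin{enumerate}
\item $q$ forces $\Phi(a)=^*b$,
\item $q$ forces $h\in\HH(\Phi)$, that is, $R(q,a,h[a])$ holds for all
$a\subset\dom(h)$,
\item $q$ forces that $\Phi$ is a given finite product of trivial maps
and involutions $F_\xi$.
\end{enumerate}
For parameters in $N$, each of them therefore holds of $\dot\Psi$ in
$W_\alpha$ if and only if it holds of $\dot\Phi$ in $W$.

Let $G\subset\FF$ be the filter added at stage $\alpha$. By Lemma
\ref{bound} it has a lower bound $p^*\leq^*p_0$ in $\PP_\lambda$. Each
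$\mathcal D_\zeta\cap N$ is a dense subset of $\FF$ which belongs to
$W_\alpha$, so $p^*\in\bigcap_\zeta\mathcal D_\zeta$. As we may always
take $\dot\Phi$ to be the identity, this proves the first assertion.

Suppose that $G$ was added as part of an obstruction, with set $c$ and
Luzin family $\mathcal L$. By (1) and (2), $p^*$ forces that $\Phi$
extends $\dot\Psi_G$ and that $\HH(\dot\Psi_G)\subset\HH(\Phi)$. So it
forces that one of $\Phi(c)$ and $\Phi^{-1}(c)$ separates every member
of $\mathcal L$. This is impossible, since $\omega_1$ is preserved.
Therefore $(\FF,p_0,\dot\Psi)$ is unobstructed in $W_\alpha$. By Theorem
\ref{classify}, some $q\leq^*p_0$ in $\FF$ forces that $\dot\Psi$ is a
particular finite product of trivial maps and involutions $F_\xi$. By
(3), $q$ forces the same of $\dot\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Let $G$ be $\PP_\kappa$-generic over $W$. Since
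$2^{\aleph_1}=\aleph_2$ in $W$, the $\Delta$-system lemma shows that
$\PP_\kappa$ has the $\aleph_3$-cc. It adds no reals. So if
$\kappa>\aleph_2$, each $\omega_1$-sequence of ordinals and each
automorphism of $\mathcal P(\N)/\fin$ in $W[G]$ belongs to the extension
by a factor $\PP_J$ with $|J|=\aleph_2$. Such a factor is isomorphic to
$\PP_{\aleph_2}$. Thus the conclusions of Lemma \ref{reflect} hold for
$\PP_\kappa$, whatever the size of $\kappa$.

It follows that cardinals are preserved and that $\mathfrak c=\aleph_2$
in $W[G]$. Martin's Axiom persists, because it need only be checked for
posets on $\omega_1$ and families of $\aleph_1$ dense sets, and these
all lie in $W$. By Proposition \ref{generic} and Lemma \ref{reflect},
the family $\{(x_\xi,F_\xi):\xi<\kappa\}$ is basic.
\end{proof}

\section{Questions}

Our model for $\kappa=1$ has one group strictly between $\Triv$ and
$\Aut$. We do not know if that group can be eliminated.

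\begin{question}
Can $\Triv$ be a maximal proper subgroup of $\Aut$?
\end{question}

Section \ref{canonical} depends on the generic object being a single
pair in each block. It does not apply to the poset of \cite{Ve2}, which
adds an involution of the whole block.

\begin{question}
What is the value of $\rk$ in Veli\v ckovi\'c's model?
\end{question}

\end{document}
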